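\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[$\dq$ and $\dq$-Neumann operator at arbitrary singularities]
{Weighted $L^2$-theory for the $\dq$ and the $\dq$-Neumann operator
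on varieties with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a locally algebraic Hermitian complex space of pure dimension, for instance a
projective variety, with no condition on its singular set. We study the $\dq$-operator on
$L^2$-forms on $\Reg X$, weighted by an arbitrarily small non-zero power of a defining
function of $\Sing X$. In every bidegree, the cohomology sheaves are coherent and Rellich's
lemma holds across the singularities. If $X$ is compact, then $\dq$ has closed range and
finite-dimensional cohomology, and the $\dq$-Neumann operator is compact. For unweighted
$L^2$-forms, the $\dq$-equation is then solvable with a logarithmic loss, up to finitely many
obstructions.
\end{abstract}

\maketitle

\section{Introduction}

The $L^2$-methods of H\"ormander \cite{Ho} and Kohn (see \cite{FK}) rest on a few basic facts.
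On a compact complex manifold, and in positive degrees on a strongly pseudoconvex domain, the
$\dq$-operator has closed range, its cohomology is finite-dimensional, and the $\dq$-Neumann
operator is compact. The first question of an $L^2$-theory on a singular space $X$ is whether
these facts survive on the regular part, where the metric induced by local embeddings is
incomplete.

Much is known for isolated singularities, see \cite{FOV2}, \cite{OV2} and \cite{R1}. In that
case, {\O}vrelid and Ruppenthal \cite{OR} showed that, outside some middle degrees, closed
range and compactness hold on a domain exactly when they hold on its resolution.

For singular sets of positive dimension, the general results concern special bidegrees. Let
$n=\dim X$. The $L^2$-cohomology of $(n,q)$-forms is that of a resolution, by Pardon and Stern
\cite{PS} and Ruppenthal \cite{R2}; see \cite{Se} and \cite{Wa} for recent extensions.
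{\O}vrelid and Vassiliadou \cite{OV1} proved finiteness in bidegree $(p,1)$ on projective
varieties, and Bei \cite{Be} proved discreteness of the spectrum on bundle-valued
$(n,0)$-forms. In general bidegree, Forn{\ae}ss, {\O}vrelid and Vassiliadou \cite{FOV1} solve
the $\dq$-equation for forms which vanish to a sufficiently high order on the singular set. To
our knowledge, no Fredholm theorem covering all bidegrees and arbitrary singularities is
available, with or without a weight. We prove such a theorem here.

\medskip

Let $X$ be a reduced complex space of pure dimension $n\geq1$. We assume that $X$ is Hermitian,
i.e. that $\Reg X$ carries a metric which is locally the restriction of a smooth ambient
Hermitian metric. We also assume that $X$ is \emph{locally algebraic}, i.e. locally
biholomorphic to open subsets of algebraic varieties. This includes all projective varieties
and, by Artin's theorem \cite{Ar}, all spaces with isolated singularities.

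Let $\gamma: X\to[0,1/2]$ be smooth on $\Reg X$ and locally comparable to $|g|$, where $g$ is a
tuple of generators of the ideal of $\Sing X$. For $\Omega\subset X$ open, let
$L^{p,q}_\alpha(\Omega)$ be the Hilbert space of $(p,q)$-forms with
$$\|u\|_\alpha^2=\int_{\Omega\cap\Reg X}|u|^2\gamma^{2\alpha}\,dV<\infty .$$
The operator $\dq$ is taken in the sense of distributions on $\Reg X$, its Hilbert space adjoint
is $\dq^*$, and $\Box=\dq\dq^*+\dq^*\dq$. We denote by $\mathcal{C}^{p,*}_\alpha$ the complex of
fine sheaves on $X$ of forms $u$ such that $u$ and $\dq u$ are locally in $L^{p,*}_\alpha$.

\begin{thm}\label{thm:1.1}
Let $\Omega\subset\subset X$ be open. There is $\varepsilon>0$ such that the following holds for
$0<|\alpha|<\varepsilon$ and all $p,q$.

\smallskip
i. The sheaves $\HH^q(\mathcal{C}^{p,*}_\alpha)$ are coherent on $\Omega$, and they depend only
on the sign of $\alpha$.

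\smallskip
ii. For every compact set $K\subset\Omega$, the set
$$\{u\in\Dom\dq\cap\Dom\dq^*:\ \supp u\subset K,\ \
\|u\|_\alpha+\|\dq u\|_\alpha+\|\dq^*u\|_\alpha\leq1\}$$
is relatively compact in $L^{p,q}_\alpha(\Omega)$.

\smallskip
More generally, let $\alpha_0\in\Q$. Then the same holds for the exponents $\alpha_0+\alpha$,
with $\varepsilon$ depending on $\alpha_0$.
\end{thm}

So the singular set is no obstruction to compactness, and we obtain a comparison theorem in the
spirit of \cite{OR}, with no restriction on the bidegree or on $\dim\Sing X$.

\begin{thm}\label{thm:1.2}
Let $\Omega\subset\subset X$ be open with $b\Omega\cap\Sing X=\emptyset$, and let $\alpha$ be as
in Theorem \ref{thm:1.1}. Let $\pi:M\to X$ be a resolution of singularities, with any Hermitian
metric on $M$. For all $p,q$, the operator $\Box$ has compact resolvent on
$L^{p,q}_\alpha(\Omega)$ if and only if the $\dq$-Laplacian of $\pi^{-1}(\Omega)$ has compact
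resolvent in bidegree $(p,q)$.

In particular, suppose that $\Omega=X$ is compact, or that $b\Omega$ is smooth and strongly
pseudoconvex and $q\geq1$. Then the range of $\dq$ is closed and of finite codimension in
$\ker\dq\subset L^{p,q}_\alpha(\Omega)$, and both the minimal solution operator and the
$\dq$-Neumann operator are compact.
\end{thm}

Our constants grow only polynomially as $\alpha\to0$. This gives a result without weights on the
right-hand side.

\begin{thm}\label{thm:1.3}
Let $X$ be compact and $q\geq1$. There are constants $m,C>0$ and a closed subspace $Z$ of finite
codimension in $\ker\dq\subset L^{p,q}_0(X)$ such that for each $f\in Z$, the equation $\dq u=f$
has a solution on $\Reg X$ with
$$\int_{\Reg X}|u|^2\,|\log\gamma|^{-m}\,dV\leq C\int_{\Reg X}|f|^2\,dV .$$
\end{thm}

We do not prove Theorems \ref{thm:1.1} and \ref{thm:1.2} for $\alpha=0$, and we do not know
whether the logarithm in Theorem \ref{thm:1.3} can be removed. Local algebraicity is also
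really used in the proof.

\smallskip
The proof runs as follows. We localize the $L^2$-complex at a variable point $w$ of the ambient
space by tensoring it with a Koszul complex. We show that the result is a homotopy retract of a
finite complex of holomorphic vector bundles in $w$. This statement is proved for all algebraic
families of varieties, by induction on the dimension of the ambient space (Theorem
\ref{thm:family}). Applied to hyperplane sections, the induction hypothesis gives it for the
conformal metric in which finitely many points are moved to infinity. The finite complexes so
obtained glue on a projective manifold. To return to the original metric, it then suffices to
treat $\dq$ on a punctured ball with radial weights.

Several ingredients come from elsewhere. Localization by Koszul complexes is standard in
multivariable spectral theory \cite{EP}, and the forms $\Theta$ in Section \ref{sec:koszul} are
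weights in the sense of Andersson \cite{An}. The radial homotopies in Section \ref{sec:ball} go
back to Cheeger \cite{Ch}. The passage to hyperplane sections away from a finite set was
suggested by the stratifications of Mostowski \cite{Mo} and Halupczok \cite{Ha}. The change of
metric in Section \ref{ssec:return} is an analytic form of the d\'ecalage of Deligne and of
Berthelot and Ogus \cite{BO}.

\smallskip
Section \ref{sec:prelim} sets up Hilbert complexes with parameters. In Section \ref{sec:koszul}
we introduce the Koszul complexes and state the theorem on families. The punctured ball is
treated in Section \ref{sec:ball}, and the induction is carried out in Section
\ref{sec:induction}. The three theorems above are deduced in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert complexes over a base}

A \emph{base} is a complex manifold $S$ with a simple normal crossing divisor $\partial S$. Put
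$S^\circ=S\setminus\partial S$. If $\partial S=\{s_1\cdots s_r=0\}$ in local coordinates, we
write $|s|=|s_1\cdots s_r|$ and use the metric
$$h_S=\sum_{i\leq r}|ds_i/s_i|^2+\sum_{i>r}|ds_i|^2 .$$
All estimates are locally uniform on $S$, including the points of $\partial S$, so the choice of
coordinates does not matter. Let $\Lambda_s$ be the algebra of $(0,*)$-covectors at
$s\in S^\circ$. A \emph{monomial function} is locally a smooth positive function times
$\prod_{i\leq r}|s_i|^{a_i}$ with $a_i\in\Q$. Its logarithm has bounded gradient. A \emph{map of
bases} is a holomorphic map $\phi:S'\to S$ which restricts to a submersion
$S'^\circ\to S^\circ$. It satisfies $\phi^*h_S\lesssim h_{S'}$.

We fix $\alpha_0\in\Q$ and a sign. Until the end of Section \ref{sec:induction}, the letter
$\alpha$ denotes a sufficiently small non-zero number of this sign.

A \emph{complex} $\E$ over $S$ consists of two data. The first is, for each $\alpha$, a
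measurable field of separable Hilbert spaces $(\E_s,\|\cdot\|_\alpha)$, $s\in S^\circ$. These
spaces are nested as $\alpha$ varies, they are graded in finitely many degrees, and they carry a
bounded graded action of $\Lambda_s$. The second is a closed local operator $D$ of degree one on
the sections which are locally $L^2$ on $S^\circ$. It satisfies $D^2=0$ and the Leibniz rule for
smooth $(0,*)$-forms on $S^\circ$. Below, $D$ is always taken in the sense of distributions.

Most of our complexes are \emph{geometric}. They are given by a holomorphic submersion
$Z\to S^\circ$, a Hermitian metric $h\gtrsim h_S$ on $Z$, and a finite complex $(E,\delta)$ of
holomorphic vector bundles on $Z$, whose Hermitian forms have values in the volume forms of the
fibres $Z_s$. Then $\E_s=L^2(Z_s,\Lambda^{0,*}T^*Z\otimes E)$ and $D=\dq+\delta$. The pull-back
$\phi^*\E$ under a map of bases lives on the fibre product, with the metric $h_{S'}+h$.

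A measurable field $T=(T_s)$ of $\Lambda_s$-linear operators, the same for all $\alpha$, is
\emph{moderate} if locally on $S$
\begin{equation}\label{eq:moderate}
\|T_s\|_\alpha\leq C|\alpha|^{-C}|s|^{-C|\alpha|}
\end{equation}
for all small $\alpha$, with $C$ independent of $\alpha$. It is a \emph{morphism} if, in addition,
it preserves the domains of $D$ and the graded commutator $[D,T]$ is moderate. It is \emph{closed}
if $[D,T]=0$. The morphisms form a bounded complex $\Hom(\E,\E')$ of fine sheaves of
$\OO_S$-modules on all of $S$. Homotopies and mapping cones are defined as usual. We call $\E$ a
\emph{retract} of $\E'$ if there are closed morphisms $\Phi:\E\to\E'$ and $\Psi:\E'\to\E$ of degree
zero and a morphism $H$ such that
\begin{equation}\label{eq:retract}
1=\Psi\Phi+[D,H].
\end{equation}

We will use the perturbation lemma (see \cite{Cr}). A \emph{contraction} of one complex onto
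another consists of chain maps $\ii,\pp$ and a homotopy $\kappa$ with $\pp\ii=1$,
$1-\ii\pp=[D,\kappa]$ and $\kappa^2=\pp\kappa=\kappa\ii=0$. If $(D+\delta)^2=0$ and
$1+\kappa\delta$ is invertible, then
\begin{equation}\label{eq:hpl}
\ii'=(1+\kappa\delta)^{-1}\ii,\qquad \pp'=\pp(1+\delta\kappa)^{-1},\qquad
\kappa'=\kappa(1+\delta\kappa)^{-1}
\end{equation}
is a contraction for the differentials $D+\delta$ and $D+\pp\delta\ii'$.

\subsection{Tame complexes}

A \emph{line} is a holomorphic line bundle on $S$ with a smooth metric multiplied by a monomial
function. A \emph{model} is a finite complex $(F,\delta)$ of finite orthogonal sums of lines, where
$\delta$ is holomorphic on $S^\circ$ and bounded. We regard it as a geometric complex with
$Z=S^\circ$, whose norms do not depend on $\alpha$. A complex is \emph{tame} at $s_0\in S$ if it is
a retract of a model near $s_0$. Tameness is an open condition. It is preserved if all norms are
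multiplied by a monomial function.

\begin{lem}\label{lem:dolbeault}
Let $F,F'$ be models. The bounded holomorphic homomorphisms $F\to F'$ form a complex of locally
free sheaves on $S$, and its inclusion in $\Hom(F,F')$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By filtering, we may assume that $F$ and $F'$ are lines. After multiplying local frames by
Laurent monomials, a morphism is a $(0,*)$-form $\theta$ on $S^\circ$ with
$$|\theta|+|\dq\theta|\leq C\eta^{-C}\prod_{i\leq r}|s_i|^{a_i-\eta}\quad\text{for all small }\eta>0,$$
where $-1<a_i\leq0$. Both forms are locally integrable on $S$. Cutting off with functions of
bounded $h_S$-gradient shows that the current $\dq\theta$ has no part supported on $\partial S$.
For $-1<a\leq0$, the Cauchy transform on a disc maps $O(|z|^{a-\eta-1})$ to
$O(\eta^{-1}|z|^{a-\eta})$. The Dolbeault--Grothendieck homotopy is composed of Cauchy transforms
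in the single variables, so it preserves the estimate. Hence the complex is exact in positive
degrees. Its kernel in degree zero is $\OO_S$, and these homomorphisms are bounded because
$a_i\leq0$.
\end{proof}

\begin{lem}\label{lem:tame}
(a) Retracts of tame complexes are tame. So are cones of closed morphisms between tame complexes.

(b) If a geometric complex $\E$ is tame at $\phi(s')$, then $\phi^*\E$ is tame at $s'$. The
converse holds at the origin for the Kummer coverings $s_i=(s_i')^e$, $i\leq r$, of a polydisc.

(c) Let $\mathcal{T}$ be a complex of Hilbert spaces and closed operators with finite-dimensional
cohomology. Then $\Lambda_s\otimes\mathcal{T}$ is tame. It remains tame at $s_0$ if the
differential is perturbed by a holomorphic family of bounded operators which vanishes at $s_0$.
\end{lem}

\begin{proof}
(a) The first statement is clear. Let $f:\E_1\to\E_2$ be closed, and let $\E_i$ be a retract of
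the model $F_i$. The retractions induce maps from the cone of $f$ to the cone of $\Phi_2f\Psi_1$
and back. Their composition is a homotopy equivalence by the five lemma. By Lemma
\ref{lem:dolbeault}, $\Phi_2f\Psi_1$ is locally homotopic to a bounded holomorphic chain map, and
the cone of such a map is a model.

(b) The fibre of $\phi^*\E$ is $\Lambda_{s'}\otimes_{\Lambda_s}\E_s$, normed as a quotient of the
Hilbert tensor product. So a moderate $T$ induces a moderate operator $1\otimes T$. Commutator
identities are local on $S'^\circ$, where $\phi$ is a projection, and they carry over by
mollifying in the additional variables. Models pull back to models. If $\phi$ is a Kummer
covering, then $\E$ is a direct summand of $\phi_*\phi^*\E$. The direct image of a model is a
model: multiply its frame by the monomials $(s')^\beta$, $0\leq\beta_i<e$.

(c) The ranges in $\mathcal{T}$ are closed, so the minimal solution operators give a bounded
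contraction onto the harmonic spaces. Now use \eqref{eq:hpl}.
\end{proof}

\subsection{Global models}

The next argument is the usual construction of a global resolution on a projective manifold.

\begin{prop}\label{prop:global}
Let $S$ be a projective base and let $\E$ be tame at every point. Then $\E$ is a retract of a model
on all of $S$.
\end{prop}

\begin{proof}
Cover $S$ by finitely many sets on which $\E$ is a retract of a model. Let these models live in
degrees $\geq-d$, and let $e$ be a common denominator of their exponents. Let $\ell$ run through
finitely many trivial line bundles whose monomial norms realize all choices of exponents
$0,1/e,\ldots,(e-1)/e$ along the components of $\partial S$. Locally, each line in our models is
isomorphic to some $\ell$.

By descending induction on $j$, we construct models $G_j$ on $S$ in degrees $\geq j$ and closed
morphisms $G_j\to\E$ whose cones $Q_j$ satisfy
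\begin{equation}\label{eq:cone}
\HH^i\Hom(\ell,Q_j)=0\quad\text{for all }i\geq j\text{ and all }\ell .
\end{equation}
For large $j$ take $G_j=0$. Suppose that $G_j$ is given. By Lemmas \ref{lem:dolbeault} and
\ref{lem:tame}, the sheaves $\HH^i\Hom(\ell,Q_j)$ are coherent. Let $L$ be so ample that all of
them, twisted by $L$, are globally generated and have no higher cohomology. As $\Hom$ is fine,
finitely many global closed morphisms $\ell\otimes L^{-1}\to Q_j$ of degree $j-1$ then generate
$\HH^{j-1}\otimes L$. The component of such a morphism in $G_j$ is closed and has the lowest
possible degree. So it is a holomorphic map into the kernel of $\delta$ on the lowest term of
$G_j$, and it is bounded by Lemma \ref{lem:dolbeault}. We add the lines $\ell\otimes L^{-1}$ in
degree $j-1$, using these morphisms, and obtain $G_{j-1}$. The long exact sequence and Lemma
\ref{lem:dolbeault} give \eqref{eq:cone} for $j-1$.

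Locally, $\Hom(\E,Q_j)$ is a retract of $\Hom(F,Q_j)$ with $F$ one of our models. By
\eqref{eq:cone}, its cohomology sheaves vanish in degrees $\geq j+d$. If $j+d\leq-2\dim S$, its
global cohomology in degree zero vanishes. Then the canonical morphism $\E\to Q_j$ is homotopic
to zero, so the identity of $\E$ factors through $G_j$ up to homotopy.
\end{proof}

\section{Koszul complexes of algebraic families}\label{sec:koszul}

Let $B$ be a connected projective base, with points $b$. An \emph{alteration} is a generically
finite surjective map of connected projective bases $B'\to B$. We use resolution of singularities
and principalization of ideals \cite{Hi}, \cite{BM}. After an alteration, any given algebraic
functions become rational, given rational maps to projective varieties become holomorphic, and
given proper subvarieties lie in the boundary. In particular, finitely many non-zero rational
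functions can be \emph{ordered}. This means that they have no zeros or poles on $B^\circ$, and that
locally $f/f'$ or $f'/f$ is holomorphic for any two of them. We keep the letter $B$ after an
alteration.

A \emph{family} in $\C^N$ over $B$ consists of the following data:
\begin{itemize}
\item a closed algebraic set $\overline Y\subset B^\circ\times\C^N$, with fibre coordinate $y$;
\item a tuple $g$ of regular functions on $B^\circ\times\C^N$ such that
$Y=\overline Y\setminus\{g=0\}$ is empty or smooth over $B^\circ$ of pure relative dimension $m$;
\item an algebraic subbundle $E$ of a direct sum of copies of the relative canonical bundle
$K_{Y/B}$.
\end{itemize}
The squared norm of $(\eta_j)\in E$ is the fibrewise volume form
$|g|^{2(\alpha_0+\alpha)}\sum_j i^{m^2}\eta_j\wedge\overline{\eta_j}$.

Given a geometric complex on $Z$ and a holomorphic map $v:Z\to\C^k$, we \emph{adjoin} $v$ by
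tensoring with the exterior algebra on orthogonal generators $e_1,\ldots,e_k$ of degree $-1$ and
setting $De_j=v_j$. Unless stated otherwise, $|e_j|=1$.

Let $S\to B$ be a map of bases, $w:S^\circ\to\C^N$ a holomorphic map and $\rho$ a monomial function.
Consider the $E$-valued forms on $\{|y-w|<\rho\}\subset Y\times_{B^\circ}S^\circ$ with the metric
$$h_S+\rho^{-2}|d(y-w)|^2,$$
and adjoin $y-w$ with $|e_j|=\rho$. We denote this complex over $S$ by $K_\rho(y-w)$. If
$\rho=|\beta|$, where $\beta$ is a Laurent monomial times a unit, it is isomorphic to
$K_1((y-w)/\beta)$.

\begin{thm}\label{thm:family}
For every family there is an alteration of $B$ after which the complex $K_1(y-w)$ over
$B\times\C^N_w$ is tame at all points of $B\times\{0\}$.
\end{thm}

The proof is given in Section \ref{sec:induction}. We first collect some properties of Koszul
complexes.

\begin{lem}\label{lem:excision}
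Let $v$ be adjoined with $|e_j|=\rho$, where $|dv|+|d\rho|\lesssim\rho$. Let $Z'\subset Z''$ be
open sets between $\{|v|<c\rho\}$ and $\{|v|<C\rho\}$. Then restriction from $Z''$ to $Z'$ is a
homotopy equivalence, with uniform bounds.
\end{lem}

\begin{proof}
Let $\chi_j=\chi(|v_j|/\rho)$, where $\chi$ has small support and equals $1$ near $0$. Put
$\Xi_j=(1-\chi_j)e_j/v_j$ and
\begin{equation}\label{eq:theta}
\Theta_j=1-D\Xi_j=\chi_j+\dq\chi_j\wedge e_j/v_j,\qquad\Theta=\Theta_1\cdots\Theta_k .
\end{equation}
Then $1-\Theta=D\Xi$ with $\Xi=\sum_j\Theta_1\cdots\Theta_{j-1}\Xi_j$, and all these forms are
bounded. Multiplication by $\Theta$ is a homotopy inverse of the restriction.
\end{proof}

In particular, $\rho$ may be changed by a bounded factor in $K_\rho(y-w)$.

\begin{lem}\label{lem:fibre}
Let $\E$ be a geometric complex on $Z$, and let $\rho>0$ be smooth on $Z$ with $|d\rho|\lesssim1$.
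Pull $\E$ back to $\{(z,v)\in Z\times\C^k:|v|<c\rho(z)\}$, with the product metric and the
additional volume form $\rho^{-2k}dV(v)$, and adjoin $v$ with $|e_j|=\rho^2$. Then the pull-back of
forms is a bounded chain map. It has a left inverse which is also a bounded chain map and is
linear over the functions on $Z$.
\end{lem}

\begin{proof}
The form \eqref{eq:theta} is again bounded, since $|\dq\chi_j|\lesssim\rho^{-1}$ and
$|e_j/v_j|\lesssim\rho$ on $\supp\dq\chi_j$. Given $u$, take the coefficient of $e_1\cdots e_k$ in
$\Theta\wedge u$, wedge it with $dv_1\wedge\cdots\wedge dv_k$, and integrate over $v$. With the
usual signs this is a chain map, by Stokes' theorem. The coefficient is $O(\rho^{-2k}|u|)$, so the
map is bounded. On pull-backs it is multiplication by $\pm(2\pi i)^k$, by Cauchy's formula.
\end{proof}

On cohomology, this left inverse does not depend on the cut-off functions. Indeed, two choices
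satisfy $\Theta-\Theta'=D(\Theta\Xi'-\Theta'\Xi)$, and the primitive has compact support in $v$.

\begin{lem}\label{lem:thom}
Let $\E$ be a complex over $S\times\C^k_\zeta$ which is tame at $(s_0,0)$. Restrict it to a small
ball $|\zeta|<c$, adjoin $\zeta$, and regard the result as a complex over $S$ by integrating the
squared norms in $\zeta$. This complex is tame at $s_0$.
\end{lem}

\begin{proof}
Morphisms commute with $\zeta$, so we may assume that $\E$ is a model. By Lemma \ref{lem:tame}(a),
we may assume that it is a line. Up to a monomial factor, we then have $\Lambda_s\otimes\mathcal{T}$,
where $\mathcal{T}$ is the $L^2$-Dolbeault complex of the ball with $\zeta$ adjoined. The identity
of $\mathcal{T}$ is homotopic to multiplication by the compactly supported form $\Theta$. By the
Bochner--Martinelli--Koppelman formula, it is therefore homotopic to a compact operator. So
$\mathcal{T}$ has finite-dimensional cohomology, and Lemma \ref{lem:tame}(c) applies.
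\end{proof}

A \emph{section} is a rational map $a$ from $B$ to $\C^N$, which we assume to be regular on
$B^\circ$. It is \emph{singular} if $g(b,a(b))\equiv0$, and \emph{regular} otherwise. Let $r$ be a
function on $B^\circ$ which is locally comparable to $|\beta|$ for a Laurent monomial $\beta$. We
denote by $T(a,r)$ the following statement:
$$K_r(y-a-\beta\omega)\ \text{ is tame over }B\times\C^N_\omega\text{ at all points with }\omega=0 .$$
It is preserved by alterations. Theorem \ref{thm:family} asserts $T(0,1)$.

\begin{lem}\label{lem:regular}
If $a$ is regular, then after an alteration $T(a,|b|^M)$ holds for all large integers $M$.
\end{lem}

\begin{proof}
By {\L}ojasiewicz's inequality, a positive semialgebraic function which is locally bounded away
from zero on $B^\circ$ is $\gtrsim|b|^M$ for some $M$. Suppose first that $a(b)\notin\overline Y_b$
for general $b$. After shrinking $B^\circ$, we apply this to $\dist(a(b),\overline Y_b)$. By Lemma
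\ref{lem:excision}, the complex is then equivalent to zero near $\omega=0$.

Otherwise we may assume that $a(b)\in Y_b$ on $B^\circ$, and that $|g(b,a(b))|$ is a monomial
function. We may also assume that the tangent spaces $T_{a(b)}Y_b$ and the spaces $E_{a(b)}$ define
holomorphic maps from $B$ to Grassmannians. On a ball of radius $\gtrsim|b|^M$ around $a(b)$, the
set $Y_b$ and the bundle $E$ are graphs of small slope over these spaces, and $|g|$ is comparable
to its value at $a(b)$.

Let $|\beta|\approx|b|^M$ and $z=(y-a)/\beta$. Near a given point of $B$ and for small $z$, a
constant linear change of coordinates makes $Y$ a graph $z''=f(b,z')$. The function $f$ is bounded,
so it extends holomorphically over $\partial B$. In a suitable holomorphic frame of $E$, the
Hermitian form is comparable to $dV(z')$ times a monomial function, apart from the factor
$|g|^{2\alpha}$, which \eqref{eq:moderate} allows us to drop. Put $\zeta=z'-\omega'$. Adjoining
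$f(b,\zeta+\omega')-\omega''$ to $E$ gives a model over $B\times\C^N_\omega\times\C^m_\zeta$.
Adjoining $\zeta$ as well gives $K_1(z-\omega)$, up to Lemma \ref{lem:excision}. It is tame by Lemma
\ref{lem:thom}.
\end{proof}

\section{The $\dq$-operator on a punctured ball}\label{sec:ball}

Let $W$ be a small coordinate polydisc in a projective base $B$, whose boundary coordinates $b_i$ are
rational functions. Let $\mathcal{M}$ be the class of functions obtained from $1$, the $|b_i|$ and
$|w|$ by products, rational powers and maxima. Let $\epsilon$ be either $0$ or
$\prod|b_i|^{m_i}$ with integers $m_i\geq0$, and put
$$\rho=(|w|^2+\epsilon^2)^{1/2}.$$

Let $(G,\delta)$ be a finite complex of trivial bundles, with an orthogonal frame whose norms are in
$\mathcal{M}$. We assume that $\delta$ is rational in $(b,w)$, holomorphic on
$W^\circ\times\{|w|<2\}$, and satisfies $|\delta|\lesssim\rho^{-1}$ for $|w|<1$. Consider the
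$G$-valued forms on
$$W^\circ\times\C^N_{w'}\times\{0<|w|<1\}$$
with the product metric and the fibrewise volume form $\rho^{2\alpha}dV(w)$, and adjoin $w-w'$. This
is a complex $\G$ over $W\times\C^N_{w'}$.

We call an operator \emph{improving} if, for any two small exponents $\alpha',\alpha''$ of the fixed
sign, it is bounded from $\|\cdot\|_{\alpha'}$ to $\|\cdot\|_{\alpha''}$ with norm at most
$$C|\alpha'\alpha''|^{-C}|b|^{-C(|\alpha'|+|\alpha''|)}.$$
This property is preserved by composition with moderate operators.

\begin{prop}\label{prop:ball}
After shrinking $W$ and an alteration of $B$, the complex $\G$ is tame along $w'=0$. Moreover,
locally $1=\Pi+[D,\kappa]$ on $\G$, with improving morphisms $\Pi$ and $\kappa$.
\end{prop}

We need a form of Gaussian elimination.

\begin{lem}\label{lem:gauss}
Let $F$ be a finite complex of trivial lines over $W$ whose differential is rational, but possibly
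unbounded. After shrinking $W$ and an alteration, $F$ is locally isomorphic to an orthogonal sum of
single lines and of complexes $\ell\to\ell'$ whose differential has a monomial norm $\lesssim1$ or
$\gtrsim1$. The isomorphism and its inverse are rational and bounded.
\end{lem}

\begin{proof}
After an alteration, the norms of the non-zero entries are monomial functions, locally comparable
in size with each other and with $1$. Let the largest entry lead from the frame vector $x$ to the
frame vector $x'$. Replace $x'$ by the multiple of $\delta x$ with $x'$-component $1$. From the other
frame vectors in the degree of $x$, subtract the multiples of $x$ which remove the $x'$-components of
their images. Both changes are bounded with bounded inverse. Since $\delta^2=0$, the frame vectors
other than $x$ and $x'$ now span a subcomplex. Conclude by induction on the rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
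\emph{Step 1: scalar forms.} Put $t=\log|w|$ and write $dt$ for $\dq t$. Expand a $(0,q)$-form on the
punctured ball under the circle action. Its $k$-th mode is $u_{0,k}(t)+dt\wedge u_{1,k}(t)$, where
the $u_{i,k}(t)$ are forms on $\PP^{N-1}$ with values in $\OO(k)$. In these terms
$\dq=\dq_{\PP}+dt\wedge\partial_t$, and for a radial weight $\mu$,
$$\int|u|^2\mu^2\,dV\approx\sum_k\int_{-\infty}^0
\big(\|u_{0,k}\|^2+\|u_{1,k}\|^2\big)e^{2(k-q+N)t}\mu^2\,dt .$$
We consider all weights with $|\partial_t\log\mu|\leq M$, where $M$ exceeds the slopes of the norms
of $G$ by a large amount. Let $k_0\gg M$.

By the Bochner--Kodaira--Nakano inequality, the minimal solution operators of $\dq_\PP$ on the bundles
$\OO(k)$ are bounded uniformly in $k$. Applied for each $t$, they contract our complex onto the forms
with values in the harmonic spaces $H^*(\PP^{N-1},\OO(k))$.

On the harmonic modes with $k<-k_0$, use the homotopy $\int_{-\infty}^tu_{1,k}$. It contracts them to
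zero, because no non-zero constant is square-integrable there. The harmonic modes with $k>k_0$ have
values in $H^0(\PP^{N-1},\OO(k))$. Let $A$ be the space of square-integrable holomorphic functions on
the ball which vanish to order $>k_0$ at the origin. On $A$, each weighted norm is comparable to
$\mu|_{t=0}$ times the norm of $L^2(\{1/2<|w|<1\})$. Let $\pp_A$ be the orthogonal projection onto $A$
for the latter norm. The homotopy $(1-\pp_A)\int_0^tu_{1,k}$ contracts the modes $k>k_0$ onto $A$.
Both integrals are bounded uniformly in $k$, since in the weighted norms their kernels are
$O(e^{-|t-t'|})$.

Altogether we have a contraction $(\ii,\pp,\kappa)$ onto $\mathcal{W}\oplus A$, where $\mathcal{W}$
consists of the harmonic modes with $|k|\leq k_0$. It does not depend on the weight, and it preserves
$k$. The operators $\ii$, $\pp$, $|w|^{-1}\kappa$ and $\kappa|w|^{-1}$ are bounded for all our weights.
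The gain of $|w|$ comes from the drop in the degree $q$.

\smallskip
\emph{Step 2: perturbation.} Let $G'$ be $G$ with $w-w'$ adjoined. Its differential is
$\delta'=\delta+\iota$, where the Koszul part $\iota$ is bounded. Apply Step 1 to each frame vector of
$G'$. The operators do not depend on $(b,w')$, so they commute with the $\dq$-operator of the base.
Now perturb by $\delta'$. The operators $\kappa\delta'$ and $\delta'\kappa$ are bounded, and they are
nilpotent because they raise the degree in $G'$. So the operators \eqref{eq:hpl} are bounded, and
$\kappa'$ gains a factor $|w|$. The identities of the perturbation lemma hold on the whole domain of
$D$: each of their terms makes sense after multiplying the weights by a fixed power of $|w|$, and
Step 1 covers these weights too.

Thus $\G$ contracts onto $(\mathcal{W}\oplus A)\otimes G'$, with the differential $\dq+\pp\delta'\ii'$.
The part $A\otimes G'$ is a subcomplex with the bounded differential $\delta'$. The component from
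$\mathcal{W}$ to $A$ is bounded, as $\pp_A$ only involves $|w|>1/2$.

Since $\delta'$ is holomorphic in $w$, it never lowers $k$. So the component from $\mathcal{W}$ to
$\mathcal{W}$ only involves the modes $|k|\leq k_0$. It is a finite matrix, independent of $t$, whose
entries are polynomials in finitely many Taylor coefficients of $\delta'$. Each term of it which
contains a factor $\iota$ is bounded, because every $\delta$ in that term can be paired with an adjacent
$\kappa$. The remaining terms define a differential $\delta_V(b)$ on
$$V=\bigoplus_{|k|\leq k_0}H^*(\PP^{N-1},\OO(k))\otimes G .$$
It is rational in $b$ and satisfies $|\delta_V|\lesssim\rho^{-1}$ at each $(b,t)$.

Filtering by the Koszul degree, we see that our complex is an iterated cone of $A\otimes G'$ and of
copies of the following complex $\V$. Its sections are $V$-valued forms $u=u_0+dt\wedge u_1$ on
$W^\circ\times(-\infty,0)$, and
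$$D=\dq_B+d_0,\qquad d_0=dt\wedge\partial_t+\delta_V,$$
$$\|u\|_\alpha^2=\sum_\nu\int\big(|u_{0,\nu}|^2+e^{-2t}|u_{1,\nu}|^2\big)\mu_\nu^2\rho^{2\alpha}dt .$$
Here $\nu$ indexes a basis of $V$, and $\mu_\nu\in\mathcal{M}$.

The complex $A\otimes G'$ is tame at $w'=0$. Indeed, by H\"ormander's theorem on the ball, the Koszul
complex of $w$ on the Bergman space has the same cohomology as the complex $\mathcal{T}$ in Lemma
\ref{lem:thom}. As $A$ is an invariant subspace of finite codimension, its Koszul complex has
finite-dimensional cohomology as well. Now use Lemma \ref{lem:tame}(c) and (a).

\smallskip
\emph{Step 3: radial homotopies.} After an alteration, there are locally functions
$0=t_0>t_1>\cdots>t_J$ with the following properties. They are affine in the $\log|b_i|$, with rational
slopes, and their gaps are at least $5$. With $t_{J+1}=-\infty$, the functions $\log\mu_\nu$ and
$\log\rho$ are, up to bounded errors, rational linear functions of $t$ and the $\log|b_i|$ on each
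interval
$$I_j=[t_{j+1}-1,t_j+1]\cap(-\infty,0].$$
To obtain them, order the finitely many break points of the $\mu_\nu$ and of $\max(|w|,\epsilon)$, and
shift them by constants.

On $I_j$ define $(H_ju)_\nu=\int^tu_{1,\nu}$, with the following lower limit. For $j<J$, take the end of
$I_j$ at which the linear function approximating $\log(e^{-t}\mu_\nu)$ is largest. For $j=J$, take
$-\infty$ if $e^{-t}\mu_\nu\rho^\alpha\to\infty$ as $t\to-\infty$, and take $t_J$ otherwise. These
choices do not depend on $\alpha$. We claim that
\begin{equation}\label{eq:hardy}
\rho^{-1}H_j\text{ is moderate on }I_j,\qquad
e^{-t}H_j\text{ is moderate on }I_j\cap\{t\geq t_J-1\}.
\end{equation}
For $j<J$ this follows from the Cauchy--Schwarz inequality. The length of $I_j$ is
$O(1+|\log|b||)$, and $\rho^{\pm\alpha}\lesssim|b|^{-C|\alpha|}$ on $I_j$, and both losses are allowed by
\eqref{eq:moderate}. Let $j=J$. If the slope of $\log(e^{-t}\mu_\nu\rho^\alpha)$ is not zero, it is at
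least $|\alpha|$ in modulus, and Hardy's inequality bounds $e^{-t}H_J$ by $C/|\alpha|$. The slope can
vanish only if $\epsilon\neq0$. In that case $\rho\gtrsim e^{t_J}$, and \eqref{eq:hardy} follows from
$|\int_{t_J}^tf|^2\leq|t-t_J|\int|f|^2$.

For $1\leq j\leq J$ let $\chi_j=\chi(t-t_j)$, where $\chi$ equals $1$ on $(-\infty,-1]$ and $0$ on
$[1,\infty)$. Put $\chi_0=1$, $\chi_{J+1}=0$, $\varphi_j=\chi_j-\chi_{j+1}$ and $H=\sum\varphi_jH_j$. By
\eqref{eq:hardy}, $H$ is improving and $d_0H$ is moderate.

Let $u\in\Dom D$, and define $c_j(u)=u-DH_ju-H_jDu$ in the sense of distributions. This current has no
$dt$-component. The same is true for $Dc_j(u)=c_j(Du)$, so $c_j(u)$ does not depend on $t$. The form
$c_j'(u)=H_{j-1}u-H_ju$ on $I_{j-1}\cap I_j$ does not depend on $t$ either. We have
\begin{equation}\label{eq:cell}
u-DHu-HDu=\sum_{j=0}^J\varphi_j\,c_j(u)+\sum_{j=1}^JD\chi_j\wedge c_j'(u).
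\end{equation}

Let $V_0\subset V$ be spanned by the basis vectors for which $\mu_\nu\rho^\alpha$ is square-integrable at
$t=-\infty$. Pair $c_J(u)$ with a test form on $W^\circ$ and move $\dq_B$ to the test form. The result
is constant in $t$ and square-integrable, so it lies in $V_0$. Hence $c_J(u)$ has values in $V_0$, and so
does $Dc_J(u)$. It follows that $c_J(u)$ has values in the subcomplex
$$V'=\{v\in V_0:\delta_Vv\in V_0\}.$$
Here we apply Lemma \ref{lem:gauss} to $V_0\to V/V_0$, with the norms at $t=t_J$. After an alteration,
$V'$ is then a sum of lines, and there is a bounded holomorphic projection $V\to V'$.

\smallskip
\emph{Step 4: the finite complex.} Let $F$ be the complex of tuples
$(c_0,\ldots,c_J;c_1',\ldots,c_J')$ with $c_J\in V'$ and all other entries in $V$. Its differential
$\delta_F$ is composed of $\delta_V$ and the differences $c_j-c_{j-1}$. The right-hand side of
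\eqref{eq:cell} defines a chain map $\Psi:F\to\V$.

We give $F$ monomial norms as follows, up to bounded factors. The $\nu$-th basis vector has the norm
$\max_{I_j}\mu_\nu$ in the entry $c_j$ for $j<J$, and the norm $e^{-t_j}\mu_\nu(t_j)$ in the entry $c_j'$.
The entry $c_J$ has the norm at $t=t_J$. Then $\Psi$ is improving.

There is a left inverse $R$ of $\Psi$ with a smooth kernel. To recover $c_j'$, integrate $u_1$ against a
cut-off function which equals $1$ on $[t_j-1,t_j+1]$ and is supported in $[t_j-2,t_j+2]$. To recover
$c_{j,\nu}$, average $u_{0,\nu}$ against a bump function of unit width supported in $\{\varphi_j=1\}$. For
$j<J$ place the bump at the end where $\mu_\nu$ is largest. For $j=J$ place it near $t_J$ and project the
average to $V'$. The $t_j$ have bounded gradients, so $R$ and $[\dq_B,R]$ are improving.

The operator $1-\Psi R$ annihilates \eqref{eq:cell}. This means that, in the sense of distributions,
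$$1=\Psi\Phi+[D,(1-\Psi R)H],\qquad\Phi=R+[D,R]H .$$
In particular, $\Phi$ commutes with $D$. Since $[D,R]=[\dq_B,R]+\delta_FR-Rd_0$, the operator
$\Phi-\delta_FRH$ is improving.

Apply Lemma \ref{lem:gauss} to $F$ and discard the summands with large differential. This gives a bounded
holomorphic contraction $(\ii_F,\pp_F,\kappa_F)$ of $F$ onto a model, for which $\pp_F\delta_F$ and
$\kappa_F\delta_F$ are bounded. Hence
$$1=(\Psi\ii_F)(\pp_F\Phi)+[D,\kappa_1],\qquad\kappa_1=(1-\Psi R)H+\Psi\kappa_F\Phi,$$
where $\Psi\ii_F$, $\pp_F\Phi$ and $\kappa_1$ are improving. The identities show that they preserve the
domains. So $\V$ is tame, and $\G$ is tame by Step 2 and Lemma \ref{lem:tame}(a).

Finally, let $\kappa_1$ act on each copy of $\V$ in the complex of Step 2, and by zero on $A\otimes G'$.
Then $1-[D,\kappa_1]$ is improving, because the identity of $A\otimes G'$ is improving and the connecting
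maps are bounded. The homotopy $\kappa'+\ii'\kappa_1\pp'$ proves the last assertion.
\end{proof}

\section{Regularity of the $\dq$-operator in families}\label{sec:induction}

We prove Theorem \ref{thm:family} by induction on $N$. If $N=0$, then $Y$ is empty or Lemma
\ref{lem:regular} applies. Let $N\geq1$.

\subsection{Hyperplane sections and exceptional points}

Write $y^j$ for $y$ with its $j$-th coordinate omitted. For parameters
$(b,x,\sigma)\in B^\circ\times\C^N\times\C^*$, consider the hyperplane section
$\overline Y_b\cap\{y_j=x_j\}$, embedded in $\C^{N-1}$ by $(y^j-x^j)/\sigma$. Restrict $g$ and $E$ to it,
dividing canonical forms by $dy_j$. By generic smoothness, this is a family over a Zariski open set of
parameters. By induction, there are a projective base $B_j$, generically finite over
$B\times\PP^N\times\PP^1$, and a constant $c_0>0$ such that
\begin{equation}\label{eq:slice}
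K_1\big((y^j-x^j)/\sigma-\omega\big)\ \text{ is tame on }\ B_j\times\{|\omega|<c_0\}.
\end{equation}

Choose a finite set $\mathcal{Q}$ of non-zero polynomials in $\C(B)[x,\sigma]$ as follows. It contains a
polynomial $Q$ such that, after shrinking $B^\circ$, each $B_j^\circ$ is a finite unramified covering over
$\{b\in B^\circ,\ Q\neq0\}$. Moreover, fix non-degenerate projective embeddings of the $B_j$. For each
quotient of two homogeneous coordinates, $\mathcal{Q}$ contains the non-zero coefficients of an
irreducible equation for this quotient over $\C(B)[x,\sigma]$.

Expand the elements of $\mathcal{Q}$ in powers of $\sigma$, and let $P\in\C(B)[x]$ be the product of all
non-zero coefficients. For each $j$, the $N+1$ functions $x_j$ and $\partial_iP/P$ of $x\in\C^N$ are
algebraically dependent over $\C(B)$. So there is a non-trivial relation
\begin{equation}\label{eq:relation}
\sum_\beta R_{j\beta}(x_j)\,(\nabla P/P)^\beta=0,\qquad R_{j\beta}\in\C(B)[x_j].
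\end{equation}
Let $A_j$ consist of $0$, $1$ and the roots of all non-zero $R_{j\beta}$. After an alteration these roots
are rational functions, and the non-zero coefficients of the $R_{j\beta}$ are ordered. Put
$$A=A_1\times\cdots\times A_N=\{a_1,\ldots,a_l\},\qquad a_1=(1,0,\ldots,0),\quad a_2=0 .$$

\begin{lem}\label{lem:hyperplane}
Let $(b,w,\tau)$ run through a sequence in $B^\circ\times\C^N\times\C^*$ with
$\dist(w,A(b))\gtrsim|\tau|$. Suppose that suitable multiples of the polynomials $u\mapsto P(b,w+\tau u)$
converge to $P_0\neq0$. Then $P_0$ is not divisible by $u_1\cdots u_N$.
\end{lem}

\begin{proof}
As $A$ is a product, $\dist(w_j,A_j(b))\gtrsim|\tau|$ along a subsequence for some $j$. Substitute
$x=w+\tau u$ in \eqref{eq:relation}, normalize the polynomials $\tau^{-|\beta|}R_{j\beta}(w_j+\tau u_j)$ by
a common factor, and pass to a limit. We get a non-trivial relation
$$\sum_\beta R_\beta(u_j)\,(\nabla P_0/P_0)^\beta=0 .$$
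By Hurwitz's theorem, $R_\beta(0)\neq0$ whenever $R_\beta\neq0$.

Evaluate the relation at $u_i=\eta^{\lambda_i}$, where the $\lambda_i>0$ are linearly independent over $\Q$
and $\eta\downarrow0$. Along this curve, one monomial $u^d$ of $P_0$ dominates. If $u_1\cdots u_N$ divides
$P_0$, then all $d_i\geq1$, and $\partial_iP_0/P_0\sim d_i/u_i$. The non-zero terms of the relation then have
the pairwise distinct orders $\eta^{-\lambda\cdot\beta}$, which is impossible.
\end{proof}

Let $\mathcal{F}\subset\C(B)$ consist of $1$, the non-zero coordinates of all $a_i-a_{i'}$, and the non-zero
Taylor coefficients of all $Q\in\mathcal{Q}$ at the points $(x,\sigma)=(a_i,0)$. We order $\mathcal{F}$. If
$a_i$ is singular, put $\epsilon_i=0$. If $a_i$ is regular, apply Lemma \ref{lem:regular} and put
$\epsilon_i=|b|^M$, with $M$ so large that
\begin{equation}\label{eq:eps}
T(a_i,\epsilon_i)\text{ holds,}\qquad\epsilon_i\lesssim|a_i-a_{i'}|\quad\text{for all }i'\neq i .
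\end{equation}
Under further alterations the $\epsilon_i$ are pulled back, and \eqref{eq:eps} persists. Define
$$r_k=\min_{i<k}|a_k-a_i|,\qquad\rho_k=\min_{i\leq k}\big(|w-a_i|+\epsilon_i\big).$$
We prove, by descending induction on $k\geq2$, that $T(a_k,r_k)$ holds after an alteration. The case $k=2$
is Theorem \ref{thm:family}. So fix $k$, and assume $T(a_i,r_i)$ for all $i>k$.

\subsection{A compactification}

Let $\mathcal{I}_i$ be the fractional ideal generated by the coordinates of $w-a_i$ and, if $\epsilon_i\neq0$,
by a local monomial of modulus $\approx\epsilon_i$. Let $\nu_0\geq1$ bound the degrees in $\mathcal{Q}$.

Near a point of $B$, choose a rational function $\beta$ with $|\beta|\approx r_k$ and $|\beta|\ll r_k$. We call
$(w-a_k)/\beta$ the \emph{normalized coordinate}. Where it is less than $2$ in modulus, we have
$\rho_k\approx|\beta|\rho$. Here $\rho$ is the function of Section \ref{sec:ball} in the normalized coordinate,
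with $\epsilon\approx\epsilon_k/r_k$.

\begin{lem}\label{lem:S}
There is a projective base $S\to B$, with $S^\circ$ Zariski open in $B^\circ\times\C^N_w$, which has the
following properties.

(a) The ideals $f\mathcal{I}_i^\nu$, where $f\in\mathcal{F}$, $i\leq k$ and $0\leq\nu\leq\nu_0$, are invertible,
trivial on $S^\circ$, and locally totally ordered by inclusion.

(b) In the normalized coordinate, $S^\circ$ contains all points with $b\in B^\circ$ and $|w|<2$, except for
$w=0$ if $\epsilon=0$. On this set, $h_S\approx h_B+\rho^{-2}|dw|^2$ and $|s|\gtrsim\rho|b|$, and every monomial
function of $S$ is comparable to a function in $\mathcal{M}$.
\end{lem}

\begin{proof}
Start with the $\PP^N$-bundle over $B$ whose affine fibre coordinate is the normalized one. Its boundary
consists of the preimage of $\partial B$ and the hyperplane at infinity. If $\epsilon=0$, blow up the zero section
and add its preimage to the boundary. If $\epsilon\approx\prod|b_i|^{m_i}$, blow up instead the part of the zero
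section over $\{b_i=0\}$, and repeat this with the strict transform of the section, $m_i$ times for each $i$.
Each such step replaces the fibre coordinate along the section by its quotient by $b_i$. In the standard charts
one reads off the statements on $h_S$ and $|s|$. The defining function of an exceptional divisor is comparable
to the maximum of the equations of the centre, and that of a strict transform is a quotient of such functions.
This gives the statement on $\mathcal{M}$.

Let $U$ be the closure of a region $|w-a_k|<cr_k$ which contains the sets in (b), with $c$ small. Near $U$, the
ideal $\mathcal{I}_k$ is now the ideal of a divisor supported on the boundary. So is $\mathcal{I}_i$ for $i<k$,
as it is generated there by the coordinates of $a_k-a_i$. Monomial ideals can be principalized by blowing up
intersections of boundary components \cite{Go}, and such blow-ups preserve (b). So we can make the ideals in
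(a), and their pairwise sums, invertible near $U$. Finally, principalize them everywhere and add their zeros and
poles to the boundary, by blow-ups whose centres do not meet $U$. If two invertible ideals have an invertible
sum, then locally one contains the other.
\end{proof}

\subsection{The conformal metric}

\begin{prop}\label{prop:conformal}
The complex $\K=K_{\rho_k}(y-w)$ is tame at every point of $S$.
\end{prop}

\begin{proof}
Fix $s_0\in S$. Let $\mathcal{I}_i=(\tau)$ be the smallest of the ideals
$\mathcal{I}_1,\ldots,\mathcal{I}_k$ at $s_0$. Then $\rho_k\approx|\tau|$, and $(w-a_i)/\tau$ is holomorphic. By
Lemma \ref{lem:S}(a), there are two possibilities for each $j\leq l$. Either $(w-a_j)/\tau$ is holomorphic and
vanishes at $s_0$, or $|w-a_j|\gtrsim|\tau|$ near $s_0$.

\smallskip
\emph{Case 1: the first possibility occurs.} Take the least such $j$, and note that $|a_j-a_i|\lesssim|\tau|$. If
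$j>k$, then $|a_j-a_{j'}|\gtrsim|\tau|$ for $j'<j$ by minimality. So $r_j\approx|\tau|$, and $T(a_j,r_j)$ holds by
assumption. If $j\leq k$, then $\mathcal{I}_j\supset(\tau)$ forces $\epsilon_j\gtrsim|\tau|$. The reverse
inequality is clear for $j=i$, and follows from \eqref{eq:eps} otherwise. So $\epsilon_j\approx|\tau|$, and
$T(a_j,\epsilon_j)$ holds.

In both cases, let $\beta_j$ be the monomial which occurs in this statement. Then
$s\mapsto(b,(w-a_j)/\beta_j)$ is a map of bases near $s_0$ and sends $s_0$ to a point with $\omega=0$. So $\K$ is
tame by Lemma \ref{lem:tame}(b).

\smallskip
\emph{Case 2: $\dist(w,A)\gtrsim|\tau|$ near $s_0$.} Let $Q_\nu\neq0$ be the coefficient of $\sigma^\nu$ in some
$Q\in\mathcal{Q}$. By Taylor expansion at $a_i$ and Lemma \ref{lem:S}(a),
$$Q_\nu(b,w+\tau u)=f\tau^e\,\widetilde Q_\nu(s,u),$$
where $f\in\mathcal{F}$, the function $\widetilde Q_\nu$ is holomorphic, and $\widetilde Q_\nu(s_0,\cdot)\neq0$.
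Lemma \ref{lem:hyperplane} applies to the product $P_0$ of all the polynomials $\widetilde Q_\nu(s_0,\cdot)$. So there
are an index $j$ and a point $u_*$ with vanishing $j$-th coordinate such that $|u_*|<c_0/2$ and $P_0(u_*)\neq0$.

Choose $\lambda_*$ general and close to $1$, and let $\Delta$ be a small polydisc around $(s_0,u_*,\lambda_*)$ in
$S\times\C^N\times\C$. On $\Delta$ put
$$x=w+\tau u,\qquad\sigma=\tau\lambda,\qquad\omega=-u^j/\lambda .$$
Then each $Q(b,x,\sigma)$, $Q\in\mathcal{Q}$, is a unit times a generator of one of the ideals in Lemma
\ref{lem:S}(a). In particular, it has no zeros on $\Delta^\circ$. So $(b,x,\sigma)$ lifts to $B_j^\circ$ on a Kummer
covering of $\Delta$.

This lift extends holomorphically over the boundary. To see this, let $\xi$ be a quotient of two of its homogeneous
coordinates. It satisfies an equation whose non-zero coefficients are monomials times units. Hence $\xi$ and
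$1/\xi$ grow at most polynomially, and $\xi$ is a monomial times a unit. Two terms of the equation must contain the
same monomial, as one sees along a curve $s_i=\eta^{\lambda_i}$ with rationally independent exponents. So a positive
power of $\xi$ is, up to a unit, a quotient of two elements of $\mathcal{Q}$. By Lemma \ref{lem:S}(a), $\xi$ or
$1/\xi$ is holomorphic. Thus one homogeneous coordinate divides all the others, and the lift extends.

We have $\omega=(w^j-x^j)/\sigma$, and $(b,w,x,\sigma)$ are coordinates on $\Delta^\circ$. So the lift and $\omega$
define a map of bases to $B_j\times\{|\omega|<c_0\}$. Pull back \eqref{eq:slice} and descend to $\Delta$, using Lemma
\ref{lem:tame}(b). Put $v=(y-w)/\tau$. We obtain a tame complex over $\Delta$ which lives on $\{v_j=u_j\}$, with
$v^j/\lambda$ adjoined.

Now apply Lemma \ref{lem:thom} with $\zeta=(u-u_*,\lambda-\lambda_*)$. The resulting complex over $S$ is tame at
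$s_0$. It lives on an open part of $(Y\times_{B^\circ}S^\circ)\times\C^{N-1}\times\C$, with the additional coordinates
$u^j$ and $\lambda$. Its metric is comparable to $h_S+|dv|^2+|du^j|^2+|d\lambda|^2$. After rescaling generators by
$\lambda$, the adjoined functions are $v$, $u^j-u_*^j$ and $\lambda-\lambda_*$. Since $du_j=dy_j/\tau$ on the fibres,
the Hermitian form on $E$ is a constant times $|\tau|^{-2}dV(u^j,\lambda)$ times the original one. By Lemmas
\ref{lem:excision} and \ref{lem:fibre}, $K_1(v)$ is a retract of this complex, up to the monomial factor. So $\K$ is
tame at $s_0$.
\end{proof}

\subsection{Return to the original metric}\label{ssec:return}

By Propositions \ref{prop:conformal} and \ref{prop:global}, $\K$ is a retract of a model $G$ on $S$, with operators
$\Phi,\Psi,H$ as in \eqref{eq:retract}. We work over a small polydisc $W\subset B$, and use the normalized coordinate
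for both $w$ and $y$. By Lemma \ref{lem:excision}, we may let $\K$ live on $|y-w|<\rho(w)/2$.

As $S^\circ$ is open in $B\times\C^N$, every line bundle on $S$ is the pull-back of a line bundle on $B$, twisted by a
divisor supported on $\partial S$. So over $W$, the lines of $G$ have rational frames without zeros or poles on
$S^\circ$. By Lemma \ref{lem:S}(b), we may assume that their norms are in $\mathcal{M}$. The differential $\delta$ is
meromorphic on $S$, hence rational. It is holomorphic across $w=0$ if $N\geq2$. For $N=1$ we achieve this by
multiplying the frames by powers of $w$.

\smallskip
\emph{Change of norms.} Let $\theta_I$ be the wedge products of an orthonormal basis of $(0,1)$-covectors on $B$. For
an element $u$ of degree $d$ in a fibre of a complex over $S$, we define a new norm by
$$\|u\|_{\rm new}^2=\rho^{-2N}\min\Big\{\sum_I\rho^{-2(d-|I|)}\|u_I\|^2:\ u=\sum_I\theta_I\wedge u_I\Big\}.$$
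A $\Lambda_s$-linear operator $T$ of degree $e$ satisfies
\begin{equation}\label{eq:decalage}
\|T\|_{\rm new}\leq\rho^{-e}\|T\|.
\end{equation}

The dual of a sum of two metrics is a quotient norm. So for a geometric complex with metric $h$, the new norm belongs
to the metric $h_B+\rho^2h$, with the norms of the coefficients of degree $j$ multiplied by $\rho^{-j-N}$. By Lemma
\ref{lem:S}(b), this has the following effect.
\begin{itemize}
\item The model $G$ gets the metric $h_B+|dw|^2$ and satisfies $|\delta|\lesssim\rho^{-1}$.
\item The complex $\K$ gets the metric $h_B+|dw|^2+|dy|^2$, generators with $|e_j|=\rho^2$, and the volume factor
$\rho^{-2N}$.
\end{itemize}

In both complexes, add a variable $w'$, adjoin $w-w'$ with generators $e_j'$, and integrate the squared norms over
$|w|<1$. We obtain two complexes over $W\times\C^N_{w'}$. The first is the complex $\G$ of Section \ref{sec:ball}. We
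call the second $\K'$. If $\epsilon\neq0$, it does not matter whether $w=0$ is included, because the $\dq$-equation
for locally square-integrable forms extends across analytic sets. The identity \eqref{eq:retract} is local on
$S^\circ$, so it continues to hold.

\smallskip
\emph{Bounds.} We claim that $H$ is moderate on $\K'$. We also claim that $\Phi$ and $\Psi$ satisfy the bounds
\eqref{eq:moderate} between the following spaces, where the index denotes the exponent and $C$ is a constant:
\begin{equation}\label{eq:loss}
\begin{array}{lll}
\Phi:\K'_\alpha\to\G_{C\alpha},\quad&\Psi:\G_{\alpha/2}\to\K'_\alpha\quad&\text{if }\alpha>0,\\[2pt]
\Phi:\K'_\alpha\to\G_{\alpha/2},&\Psi:\G_{C\alpha}\to\K'_\alpha&\text{if }\alpha<0.
\end{array}
\end{equation}

At the point $(b,w)$, the old norms of the three operators are at most $C|\alpha|^{-C}(\rho|b|)^{-C|\alpha|}$. By
\eqref{eq:decalage}, $H$ gains a factor $\rho$, which absorbs the loss. The two estimates involving $\G_{C\alpha}$ are
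immediate. If $\epsilon\neq0$, then $\rho$ is bounded below by a power of $|b|$, so the other two are immediate as well.

If $\epsilon=0$, then $g$ vanishes at $y=0$. Hence $|g|\lesssim|b|^{-M}\rho$ on the fibre over $(b,w)$, for some $M$.
Use the old bound with the exponent $\alpha_1=\alpha/(2C+2)$. For $\alpha>0$, combine it with
$\|\cdot\|_\alpha\leq\sup|g|^{\alpha-\alpha_1}\|\cdot\|_{\alpha_1}$. For $\alpha<0$, combine it with
$\|\cdot\|_{\alpha_1}\leq\sup|g|^{\alpha_1-\alpha}\|\cdot\|_\alpha$. In both cases the total exponent of $\rho$ is
$|\alpha|-(C+1)|\alpha_1|=|\alpha|/2$. This proves \eqref{eq:loss}.

\smallskip
\emph{Conclusion.} Cover $B$ by finitely many of the shrunken polydiscs $W$ of Proposition \ref{prop:ball}, and pass to
a common alteration. With $\Pi$ and $\kappa$ from that proposition, we have on $\K'$
$$1=(\Psi\Pi)(\Pi\Phi)+\big[D,\ H+\Psi\kappa(1+\Pi)\Phi\big].$$
Since $\Pi$ and $\kappa$ are improving, \eqref{eq:loss} shows that $\Psi\Pi$, $\Pi\Phi$ and the homotopy are morphisms.
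So $\K'$ is a retract of $\G$, and it is tame along $w'=0$.

In $\K'$, replace the generators $e_j'$ by $e_j'+e_j$. This is a bounded automorphism with bounded inverse, as
$|e_j|=\rho^2\lesssim1$. The adjoined functions become $y-w$ and $y-w'$. Pull-back maps $K_1(y-w')$, taken on $|y|<2$,
into $\K'$. Lemma \ref{lem:fibre}, with $v=y-w$ and the function $\rho(y)\approx\rho(w)$, maps $\K'$ to $K_1(y-w')$,
taken on $|y|<1/2$. Note that $\rho(y)>0$ on $Y$. The composition is the restriction, which is a homotopy equivalence
for $|w'|<1/4$ by Lemma \ref{lem:excision}.

Hence $K_1(y-w')$ is a retract of $\K'$ and is tame along $w'=0$. This is $T(a_k,r_k)$, and the proof of Theorem
\ref{thm:family} is complete. \qed

\section{Coherence and compactness of the $\dq$-Neumann operator}\label{sec:final}

Smooth cut-off functions on $X$ have bounded gradients, so they preserve the domains of $\dq$ and $\dq^*$. Hence
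Theorem \ref{thm:1.1} is local, and we may assume that $X\subset\C^N$ is an affine variety of pure dimension $n$. The
given metric is locally comparable to the Euclidean one.

We regard $X$ as a family over a point, with $Y=\Reg X$ and with $g$ generating the ideal of $\Sing X$. For $E$ we take
the bundle of $(p,0)$-forms, embedded by $u\mapsto(u\wedge dy_I)_{|I|=n-p}$. Its Hermitian form is a constant multiple
of $|u|^2|g|^{2(\alpha_0+\alpha)}dV$. We treat the two signs of $\alpha$ separately, and drop $\alpha_0$ from the
notation.

\subsection{Proof of Theorem \ref{thm:1.1} i}

By Theorem \ref{thm:family}, $K_1(y-w)$ is a retract of a model $F$ near any given point of $\C^N_w$. Here the base has
no boundary, so the operators are bounded for each small $\alpha$. Let $\mathcal{N}_\alpha$ be the complex of sheaves on
$\C^N_w$ of sections in the domain of $D$. Its cohomology is the image of the idempotent $\Phi\Psi$ on the cohomology of
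$F$. So it is coherent and independent of $\alpha$.

By Lemma \ref{lem:excision}, $\mathcal{N}_\alpha$ is quasi-isomorphic to the complex of germs of its forms along the
diagonal $y=w$ of $X\times\C^N$. On the cohomology of this complex, $f(y)$ and $f(w)$ act in the same way for
holomorphic $f$, since
$$f(y)-f(w)=\sum_jf_j(y,w)(y_j-w_j)=D\Big(\sum_jf_je_j\Big).$$
Lemma \ref{lem:fibre}, with arbitrarily small constant $\rho$, and the remark following it show that
$\HH^q(\mathcal{C}^{p,*}_\alpha)$ is a direct summand of $\HH^q(\mathcal{N}_\alpha)$ as a sheaf of $\OO$-modules. The
splitting is compatible with the inclusions for different $\alpha$. This proves statement i. \qed

\subsection{Proof of Theorem \ref{thm:1.1} ii}

Apply Theorem \ref{thm:family} to the family $(X-x)/\sigma$ with parameters $(x,\sigma)\in\C^N\times\C^*$. We get a
projective base $B$, a constant $c>0$, and finitely many retractions on sets $W\times\{|\omega|<c\}$ which cover
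$B\times\{0\}$. Let $Q(x,\sigma)$ be a non-zero polynomial vanishing on the image of $\partial B$. Then
$|b|\gtrsim|Q|$ over bounded sets of parameters.

Let $r>0$ be small and let $w_0$ be near $K$. Consider the parameters with $|x-w_0|<cr/2$ and $r<|\sigma|<2r$. On a
subset of positive measure we have $|Q|\gtrsim r^{\deg Q}$, uniformly in $w_0$. In the coordinates $x$, $\sigma$ and
$w=x+\sigma\omega$, our complex is $K_r(y-w)$ with the additional variables $x,\sigma$, up to Lemma \ref{lem:excision}.

Morphisms preserve the ideal generated by $d\bar x$ and $d\bar\sigma$. So they induce operators with the same bounds on
the slices where $(x,\sigma)$ is fixed. The commutator identities hold on almost every slice, as one sees by testing on
a countable set of forms which is dense in the graph norm. We conclude that on each ball $|w-w_0|<cr/2$, the complex
$K_r(y-w)$ with the metric $r^{-2}(|dw|^2+|dy|^2)$ is a retract of a model, and that the homotopy has norm at most
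$C_\alpha r^{-C|\alpha|}$.

Cover a neighborhood of $K$ by such balls, with bounded overlap. Let $\Phi_i,\Psi_i,H_i$ be the corresponding operators,
and let $\chi_i$ be a subordinate partition of unity with $|d\chi_i|\lesssim1$ in the rescaled metric. Put
$H=\sum\chi_iH_i$ and $T=1-[D,H]$. Where $\sum\chi_i=1$, we have
$$T=T_1-T_2,\qquad T_1=\sum\Psi_i\chi_i\Phi_i,\qquad T_2=\sum\dq\chi_i\wedge H_i .$$
Note that $T_2^{N+1}=0$, because the $H_i$ are linear over forms in $w$.

Consider the algebra of bounded operators which preserve the domain of $D$ and have a bounded commutator with $D$. Its
elements of the form $[D,k]+k'$, with $k$ and $k'$ compact elements of the algebra, form an ideal. On a model,
multiplication by $\chi_i$ has this form by the Bochner--Martinelli--Koppelman formula. So $T_1$ lies in the ideal, and
so does $(T_1-T_2)^{N+1}$. Moreover,
$$1=T^{N+1}+\big[D,H(1+T+\cdots+T^N)\big],$$
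and the homotopy in this formula has norm at most $C_\alpha r^{-C|\alpha|}$, with new constants.

Compose this identity with the two maps of Lemma \ref{lem:fibre}, and return from $r^{-2}|dy|^2$ to the original metric.
Operators of degree $-1$ then gain a factor $r$. For $u\in\Dom\dq$ with support in $K$ we obtain
\begin{equation}\label{eq:homotopy}
u=\dq{\bf S}u+{\bf S}\dq u+{\bf R}u .
\end{equation}
Here ${\bf R}$ is compact, and ${\bf S}$ is the sum of a compact operator and an operator of norm at most
$C_\alpha r^{1-C|\alpha|}$. The values of both operators are supported near $K$.

Let $u_\nu$ be a sequence with supports in $K$ which is bounded in the graph norm and tends weakly to zero. Then
$\dq u_\nu$ tends weakly to zero as well. By \eqref{eq:homotopy},
$$\|u_\nu\|_\alpha^2=({\bf S}u_\nu,\dq^*u_\nu)+({\bf S}\dq u_\nu,u_\nu)+({\bf R}u_\nu,u_\nu),$$
so that $\limsup\|u_\nu\|_\alpha^2\lesssim C_\alpha r^{1-C|\alpha|}$. If $C|\alpha|<1$, we let $r\to0$ and find that
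$u_\nu\to0$ in norm. This proves statement ii. \qed

\subsection{Proof of Theorem \ref{thm:1.2}}

The operator $\Box$ has compact resolvent in bidegree $(p,q)$ if and only if $\Dom\dq\cap\Dom\dq^*$ embeds compactly in
the Hilbert space. It is also equivalent to require that the cohomology in this bidegree is finite-dimensional and that
the two adjacent $\dq$-operators have closed range and compact solution operators (see \cite{OR}, Section 6). So the
property does not change when the inner products are replaced by equivalent ones.

Let $\chi$ be a cut-off function with compact support in $\Omega$ which equals $1$ near $\Omega\cap\Sing X$. Choose a
smooth metric and a smooth positive weight on $M$ which agree with those of $X$ near
$\overline\Omega\cap\supp(1-\chi)$. The map $u\mapsto\chi u$ is compact from the graph norm to the Hilbert space on both
sides, by Theorem \ref{thm:1.1} on $\Omega$ and by ellipticity on $\pi^{-1}(\Omega)$. So on both sides, the resolvent is
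compact exactly when the embedding is compact on the forms supported in $\supp(1-\chi)$. These forms and their graph norms
are the same on $\Omega$ and on $\pi^{-1}(\Omega)$.

The last assertion follows from Hodge theory on $M$, respectively from Kohn's subelliptic estimate \cite{FK}. \qed

\subsection{Proof of Theorem \ref{thm:1.3}}

Take $\alpha_0=0$ and $\alpha>0$. Let $\mathcal{C}^{p,*}_{\log}$ be the complex of fine sheaves of forms $u$ such that $u$
and $\dq u$ are locally square-integrable for the weight $|\log\gamma|^{-m}$, for some $m$. We have
$$\gamma^{2\alpha}\leq C_m(\alpha|\log\gamma|)^{-m},\qquad
\int_0^\varepsilon\alpha^m\gamma^{2\alpha}\,d\alpha\gtrsim|\log\gamma|^{-m-1}.$$
So the condition means that locally $\|u\|_\alpha+\|\dq u\|_\alpha=O(\alpha^{-C})$ as $\alpha\downarrow0$, for some $C$.

By \eqref{eq:moderate}, all operators in the proof of Theorem \ref{thm:1.1} i preserve this condition. That proof
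therefore shows that $\mathcal{C}^{p,*}_{\log}\to\mathcal{C}^{p,*}_\alpha$ is a quasi-isomorphism for small $\alpha$. Hence
the two complexes have the same global cohomology.

Fix such an $\alpha$, and let $Z$ be the space of $\dq$-closed forms in $L^{p,q}_0(X)$ which are exact in
$L^{p,*}_\alpha(X)$. By Theorem \ref{thm:1.2}, $Z$ is closed and of finite codimension in $\ker\dq$. Each $f\in Z$ has a
primitive in $\mathcal{C}^{p,q-1}_{\log}(X)$. So $Z$ is the union over $m$ of the images under $\dq$ of the Hilbert spaces
$$\{u:\ |\log\gamma|^{-m/2}u\in L^{p,q-1}_0(X),\ \dq u\in Z\},$$
equipped with the graph norm. By Baire's theorem, one of these images is of second category in $Z$. The open mapping
theorem shows that it equals $Z$ and gives the estimate. \qed

\end{document}
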